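\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\title[The attenuated cone beam transform]{Non-uniqueness for the attenuated cone beam transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of a source in the stationary transport equation in $\R^3$ from the radiation that reaches a curve, when the attenuation is known, smooth and isotropic. This is the inversion of the attenuated cone beam transform. We prove that uniqueness fails for the circle and, more generally, for every curve that looks strictly convex from some point. Every smooth attenuation has arbitrarily small, locally supported, smooth perturbations for which the kernel is infinite dimensional. In fact, a thin layer can turn the data of a given source into prescribed data. The proof rests on the resonance between a source and an attenuation that oscillate with the same phase, combined with a rapidly convergent iteration. In contrast, an arbitrarily short straight segment determines the source for every smooth attenuation.
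\end{abstract}

\maketitle

\section{Introduction}
We study the inverse source problem for the stationary transport equation in $\R^3$, with measurements taken along a curve. Let $\sigma\in C^\infty(\R^3)$ be the attenuation and let $f\in C_0^\infty(\R^3)$ be the source. Both are real-valued and depend on the position only. The density $u(x,v)$ of particles at $x$ with direction $v\in\mathbb S^2$ solves
\begin{equation}\label{transport}
v\cdot\nabla u+\sigma u=f,\qquad u(x-\rho v,v)=0\quad\hbox{for all large }\rho .
\end{equation}
Let $\gamma$ be a smooth regular curve, called the \emph{orbit}. The measurement operator is the \emph{attenuated cone beam transform}
\begin{equation}\label{def:D}
D_\sigma f(s,v):=u(\gamma(s),-v)=\int_0^\infty f(\gamma(s)+\rho v)\,e^{-\int_0^\rho\sigma(\gamma(s)+\rho' v)\,d\rho'}\,d\rho .
\end{equation}
It models single photon emission tomography (SPECT) with a pinhole that moves along $\gamma$, most commonly a circle. Like $f$, the data depend on three variables. Our goal is to decide whether $D_\sigma$ is injective for every known $\sigma$.

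We begin with the earlier work. In the plane, the attenuated X-ray transform with full data is injective for every attenuation, by the theorems of Arbuzov, Bukhgeim and Kazantsev \cite{ABK} and of Novikov \cite{Novikov}, who also treated limited angle data. See \cite{Natterer,SU} for other proofs and extensions, and \cite{Finch03,Kuchment} for surveys. These results apply to a family of lines in $\R^3$ that can be split into planar families. The lines through a curved orbit do not have this property.

When $\sigma=0$, any infinite set of vertices at a positive distance from the convex hull of $\supp f$ determines $f$ \cite{HSSW}. The shape of the orbit then matters only for stability, which is governed by Tuy's condition that every plane through the object should meet the orbit \cite{Tuy,Finch85}. The microlocal structure of such restricted transforms is described in \cite{GU}, and support theorems for real-analytic orbits and weights are proved in \cite{BQ}. For constant attenuation and restricted directions, see \cite{Kunyansky}. On the negative side, Boman \cite{Boman} found a smooth positive weight for which the planar X-ray transform has a kernel, and higher dimensional examples with weights of limited regularity are given in \cite{GN}. These weights do not come from an isotropic attenuation. To our knowledge, it has remained open whether \eqref{def:D} is injective for all smooth $\sigma$, even for the circle.

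The circular orbit is related to the light ray transform. The projective map $(x',x_3)\mapsto(x'/x_3,1/x_3)$ sends the lines through the horizontal unit circle to the light rays of $\R^{1+2}$. The light ray transform is unstable \cite{BMO}, but it is injective on compactly supported functions for analytic weights \cite{Stefanov}. Lai and Zhou \cite{LZ}, following \cite{FIO}, proved injectivity for time-independent weights whose spatial ray transform is injective. The weight produced by \eqref{def:D} is in general neither analytic nor time-independent.

\subsection{Main result}
Let $\T=\R/2\pi\mathbb Z$. For a closed orbit $\gamma:\T\to\R^3$ we write
\[
\Delta_r(x,x'):=\det\big(x-\gamma(r),\,x'-\gamma(r),\,\dot\gamma(r)\big),\qquad r\in\T,\quad x,x'\in\R^3 .
\]
The function $(s,r)\mapsto\Delta_r(\gamma(s),x)$ vanishes to second order on the diagonal.

\begin{definition}\label{def:convex}
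The orbit $\gamma$ is \emph{convex from} $x$ if the continuous extension to $\T^2$ of
\[
\Delta_r(\gamma(s),x)\big/\sin^2\tfrac{s-r}{2}
\]
has no zeros.
\end{definition}

This is an open condition on $x$. It holds when the central projection of $\gamma$ from $x$ is an \emph{oval}, that is, a simple closed plane curve of positive curvature. For instance, an oval is convex from every point outside its plane. The saddle $(\cos s,\sin s,h\cos2s)$ is convex from $(0,0,z)$ when $|z|>3|h|$.

\begin{theorem}[Curved orbits]\label{thm:kernel}
Let $\gamma$ be convex from $x_0$, and let $U$ be an open neighborhood of $x_0$. Given $\sigma_0\in C^\infty(\R^3)$, $\ell_0\in\mathbb N$ and $\varepsilon>0$, there is $\alpha\in C_0^\infty(U)$ with $\|\alpha\|_{C^{\ell_0}}<\varepsilon$ such that
\[
\{f\in C_0^\infty(U):\ D_{\sigma_0+\alpha}f=0\}
\]
is infinite dimensional.
\end{theorem}

The examples can be made physical. If $\sigma_0$ is a positive constant, then $\sigma_0+\alpha$ is positive for small $\varepsilon$. Moreover, each element of the kernel is the difference of two nonnegative sources in $C_0^\infty(U)$, which then have equal data.

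Theorem~\ref{thm:kernel} follows from a stronger statement. A \emph{screen} is a closed disc $Y$ in a plane $\Pi$ disjoint from $\gamma$, such that $\gamma$ is convex from every point of $Y$. A compact set $K\subset\R^3\setminus\Pi$ lies \emph{behind} $Y$ if every segment from $K$ to $\gamma$ meets the interior of the disc $Y$. We label the ray from $\gamma(s)$ through $y\in\Pi$ by $(y,s)$. Functions on $\Pi\times\T$ are extended by zero to the rays that miss $\Pi$.

\begin{theorem}[Prescribed data]\label{thm:screen}
Let $Y$ be a screen, let $K$ lie behind $Y$, and let $Y_0$ be a compact subset of the interior of $Y$. For $i=1,2,\dots$, let $f_i\in C_0^\infty(\R^3)$ be supported in $K$ and let $b_i\in C_0^\infty(\Pi\times\T)$ be supported in $Y_0\times\T$. Given an open set $W\supset Y$ in $\R^3$, $\sigma_0\in C^\infty(\R^3)$, $\ell_0\in\mathbb N$ and $\varepsilon>0$, there are $\alpha,g_1,g_2,\dots\in C_0^\infty(W)$ such that $\|\alpha\|_{C^{\ell_0}}<\varepsilon$ and
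\[
D_{\sigma_0+\alpha}(f_i+g_i)=b_i\qquad\hbox{for all }i .
\]
\end{theorem}

One may take $W$ disjoint from $K$, all $b_i=0$, and $(f_i)$ dense among the smooth functions supported in $K$. For the resulting attenuation, the data do not even determine the integral of the source over a ball contained in $K$. If $\gamma$ is an oval, then any compact set on one side of its plane lies behind a screen parallel to that plane.

The curvature of the orbit is essential.

\begin{theorem}[Straight orbits]\label{thm:straight}
Let $\sigma\in C^\infty(\R^3)$, and let $\gamma$ be a segment of a line $\Lambda$. If $f\in C_0^\infty(\R^3\setminus\Lambda)$ and $D_\sigma f=0$, then $f=0$.
\end{theorem}

Theorem~\ref{thm:straight} is a fan beam version of the limited angle theorem in \cite{Novikov}. It is proved by the same kind of argument, and we include it for the contrast. Together, the theorems give the following.

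\begin{corollary}\label{cor}
Let $B\subset\R^3$ be an open ball.
\begin{enumerate}
\item If $\gamma$ is an oval, for example a circle, then the attenuations $\sigma$ for which $D_\sigma$ has an infinite dimensional kernel in $C_0^\infty(B)$ are dense in $C^\infty(\R^3)$.
\item Let $c$ be a smooth regular arc whose tangent lines miss $B$. Then $c$ is straight if and only if, for every subarc taken as the orbit and every $\sigma\in C^\infty(\R^3)$, the transform $D_\sigma$ is injective on $C_0^\infty(B)$.
\end{enumerate}
\end{corollary}

Two ingredients drive the proof of Theorem~\ref{thm:screen}. The first is a resonance, which resembles one in \cite{LZ}. There, geometric optics solutions of a transport equation are multiplied in a nonlinear term. Their frequencies are matched so that one product does not oscillate, and linearization isolates that product. Here the resonance occurs in the term $\sigma u$ in \eqref{transport}, and we use it to create data instead of to read them. In a thin layer, let the source and the attenuation oscillate with a common phase, which increases along every measured ray at a rate $\omega>0$. Each of the two is almost invisible by itself. Their interaction, however, has a mean value proportional to $1/\omega$. This depends on the ray, although the coefficients are isotropic.

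The second ingredient is convexity. It provides phases for which $1/\omega$ concentrates at any chosen point of the orbit. A stack of layers can therefore approximate arbitrary data to arbitrarily high order. We remove the error with infinitely many stacks that accumulate at the screen. Correcting errors by fast oscillations goes back to Nash \cite{Nash}, and the convergence scheme is in the spirit of Moser \cite{Moser}. Accumulating layers appear in the examples of Pli\'s \cite{Plis} and Boman \cite{Boman}. Stacks of attenuating layers are also used in optics to approximate a given light field \cite{WLHR}.

A screen lies outside the convex hull of the orbit. Our results therefore do not decide whether $D_\sigma$ is injective for all $\sigma$ in a region where Tuy's condition holds, such as the inside of a long helix.

Section~\ref{sec:prelim} describes the forward problem, constructs the phases and decomposes the data. Section~\ref{sec:curved} contains the layers, the iteration and the proofs of Theorems~\ref{thm:kernel} and \ref{thm:screen}. Theorem~\ref{thm:straight} and Corollary~\ref{cor} are proved in Section~\ref{sec:straight}.

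\section{Preliminaries and forward problem}\label{sec:prelim}
In this section we work in the setting of Theorem~\ref{thm:screen}.

\subsection{Notations}
Choose Euclidean coordinates $x=(y,t)\in\R^2\times\R$ in which
\[
\Pi=\{t=0\},\qquad Y=\{|y|\le R,\ t=0\},\qquad \gamma(s)=(\gamma_h(s),-d(s)),\quad d(s)>0 .
\]
Then $K\subset\{t>0\}$. We identify $y\in\R^2$ with $(y,0)$. The quotient in Definition~\ref{def:convex} has constant sign on the connected set $Y\times\T^2$. After reversing the parameter if necessary, we assume that it is positive.

Fix $R_0<R_1<R$ such that $\{|y|\le R_0\}$ contains $Y_0$ and all points where segments from $K$ to $\gamma$ cross $\Pi$. Fix $\psi\in C_0^\infty(\{|y|<R\})$ with $\psi=1$ near $\{|y|\le R_1\}$. Let
\[
\B:=\{b\in C^\infty(\R^2\times\T):\ b(y,s)=0\hbox{ for }|y|>R_1\}.
\]
We write $\|\cdot\|_j$ for the $C^j$ norm. The interpolation inequality
\begin{equation}\label{interp}
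\|b\|_i\le C\|b\|_0^{1-i/j}\|b\|_j^{i/j},\qquad 0\le i\le j,\quad j\geq1,
\end{equation}
implies that
\begin{equation}\label{interp2}
\sum_{i=0}^j\lambda^{j-i}\|b\|_i\le C\big(\|b\|_j+\lambda^j\|b\|_0\big),\qquad\lambda\ge1 .
\end{equation}
Constants $C$ may depend on $\gamma$, $Y$, $R_1$, $\psi$, $\sigma_0$, on the order of differentiation, and on the integers $M$ and $\ell$ below. They never depend on the large parameter $\mu$, on the index of a layer, or on the functions in $\B$.

\subsection{The forward problem}
The ray $(y,s)$ is parametrized by
\[
x_{y,s}(t)=(y+t\theta(y,s),\,t),\qquad \theta(y,s)=\frac{y-\gamma_h(s)}{d(s)},\qquad t\ge-d(s).
\]
Its length element is $n\,dt$, where $n=n(y,s)=(1+|\theta|^2)^{1/2}$. Put $C_0=\max_{Y\times\T}|\theta|$. If $x_{y,s}(t)=(y^*,t)$ with $t\ge0$, then $\theta(y^*,s)=(1+t/d(s))\theta(y,s)$. Hence
\begin{equation}\label{shift}
|y-y^*|\le C_0t\qquad\hbox{if }y\in Y\hbox{ or }y^*\in Y .
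\end{equation}
Define the smooth positive weight
\[
w(y,s,t):=n\exp\Big(-n\int_{-d(s)}^t\sigma_0(x_{y,s}(t'))\,dt'\Big).
\]
For $\alpha\in C_0^\infty(\{t>0\})$, set
\[
E_\alpha(y,s,t):=-n\int_0^t\alpha(x_{y,s}(t'))\,dt',\qquad T_\alpha(y,s):=e^{E_\alpha(y,s,\infty)} .
\]
A source $g$ supported in $\{t\ge0\}$ contributes only to rays that cross $\Pi$, and \eqref{def:D} becomes
\begin{equation}\label{forward}
D_{\sigma_0+\alpha}g(y,s)=\int_0^\infty w(y,s,t)\,e^{E_\alpha(y,s,t)}\,g(x_{y,s}(t))\,dt .
\end{equation}
Suppose that $\alpha$ and $g$ are supported in $\{0<t<t_1\}$, while $\sigma-\sigma_0$ and $f$ are supported in $\{t>t_1\}$. Then \eqref{forward} gives the stacking rule
\begin{equation}\label{stack}
D_{\sigma+\alpha}(f+g)=T_\alpha D_\sigma f+D_{\sigma_0+\alpha}g .
\end{equation}

\subsection{Construction of phase functions}
Let $\Lambda_r$ be the tangent line of $\gamma$ at $\gamma(r)$. It misses $Y$, because $\Delta_r(\cdot,y)\equiv0$ for $y\in\Lambda_r$. Project along $\Lambda_r$ and separate the image of $\Lambda_r$, which is a point, from the compact convex image of $Y$. This gives an affine function $L_r$ on $\R^3$ with
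\[
L_r=0\ \hbox{ on }\Lambda_r,\qquad L_r>0\ \hbox{ on }Y .
\]
The affine functions vanishing on $\Lambda_r$ form a smooth vector bundle over $\T$, and positivity on $Y$ is an open convex condition. By a partition of unity we may thus take $L_r$ smooth in $r$. Fix $t_0>0$ such that $L_r>0$ on $Y\times[0,t_0]$ for all $r$. Define
\[
p(y,s,r):=\frac{\Delta_r(\gamma(s),y)}{d(s)L_r(y)},\qquad (y,s,r)\in Y\times\T^2 .
\]
By Definition~\ref{def:convex}, $p>0$ for $s\ne r$. Near the diagonal,
\begin{equation}\label{morse}
p(y,s,r)=\kappa(y,s,r)(r-s)^2,\qquad\kappa\hbox{ smooth and positive}.
\end{equation}

\begin{lemma}\label{lem:phase}
For $r\in\T$ and $0<\delta\le1$ there is $\varphi_{r,\delta}\in C^\infty(Y\times[0,t_0])$, with all derivatives bounded uniformly in $r$ and $\delta$, such that for $y\in Y$ and $x_{y,s}(t)\in Y\times[0,t_0]$,
\begin{equation}\label{phase}
\frac{d}{dt}\varphi_{r,\delta}(x_{y,s}(t))=\frac{\omega_{r,\delta}(y,s)}{L_r(x_{y,s}(t))^2},\qquad
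\omega_{r,\delta}(y,s):=L_r(y)\big(\delta^2+p(y,s,r)\big).
\end{equation}
In particular, $\omega_{r,\delta}\ge\delta^2/C$.
\end{lemma}

\begin{proof}
Let $P_r(x)=\Delta_r(x,0)/L_r(0)$. This is an affine function that vanishes on $\Lambda_r$ and at $0$. We have
\begin{equation}\label{wedge}
P_r(x)L_r(x')-L_r(x)P_r(x')=\Delta_r(x,x').
\end{equation}
Indeed, both sides are alternating bilinear forms in the classes of $x-\gamma(r)$ and $x'-\gamma(r)$ in the plane $\R^3/\R\dot\gamma(r)$. They agree when $x'=0$, and the corresponding class is not zero.

Set $\varphi_{r,\delta}=(\delta^2t-P_r)/L_r$. For an affine function $F$, the derivative along the ray is the constant $\dot F=(F(y)-F(\gamma(s)))/d(s)$. Hence $L_r\dot F-F\dot L_r$ is constant along the ray, and we may evaluate it at $t=0$. For $F=t$ it equals $L_r(y)$. For $F=P_r$ it equals $-\Delta_r(\gamma(s),y)/d(s)$, by \eqref{wedge}. This proves \eqref{phase}.
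\end{proof}

\subsection{Decomposition of the data}
We next show that the functions $1/\omega_{r,\delta}$ approximate a smooth function of $s$ to high order, with small coefficients.

\begin{lemma}\label{lem:decomp}
Let $M\ge2$ and $\mu\ge M$ be integers, and let $Q=M\mu^6$. There are points $r_\nu\in\T$, numbers $\delta_\nu\in[\mu^{-2},1]$, and linear maps $e\mapsto c_\nu$ from $\B$ to $C_0^\infty(\R^2)$, for $0\le\nu<Q$, with the following properties. If $e(y,\cdot)=0$, then $c_\nu(y)=0$. Moreover, with $\omega_\nu:=\omega_{r_\nu,\delta_\nu}$,
\begin{equation}\label{decomp}
\|c_\nu\|_j\le C\mu^{-8}\|e\|_j,\qquad
\sup_{Y\times\T}\Big|e-\sum_\nu\frac{c_\nu}{\omega_\nu}\Big|\le C\mu^{2-2M}\|e\|_{M+2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $c(y,r)=\pi^{-1}\kappa(y,r,r)^{1/2}e(y,r)$. For fixed $(y,s)\in Y\times\T$, consider
\[
F(\delta):=\int_\T\frac{\delta\,c(y,r)}{\delta^2+p(y,s,r)}\,dr,\qquad0<\delta\le1 .
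\]
We claim that $F$ extends to a function in $C^M([0,1])$ with
\begin{equation}\label{Fsmooth}
F(0)=e(y,s),\qquad\|F\|_{C^M([0,1])}\le C\|e\|_{M+2}.
\end{equation}
By \eqref{morse} and compactness, $\rho=(r-s)\sqrt{\kappa}$ is a coordinate on an interval $|r-s|<r_0$, with $r_0$ independent of $(y,s)$. Split the integral by a smooth cutoff that is supported in this interval and equals one near $r=s$. Away from $r=s$, the function $p$ is bounded below. That part of the integral is therefore smooth on $[0,1]$, satisfies the bound in \eqref{Fsmooth}, and vanishes at $\delta=0$. The other part is
\[
\int_\R\frac{\delta}{\delta^2+\rho^2}\,\tilde c(\rho)\,d\rho=\frac12\int_\R e^{-\delta|\xi|}\,\widehat{\tilde c}(\xi)\,d\xi .
\]
Here $\tilde c$ is supported in a fixed interval, $\|\tilde c\|_{M+2}\le C\|e\|_{M+2}$, and $\pi\tilde c(0)=e(y,s)$. Since $|\widehat{\tilde c}(\xi)|\le C(1+|\xi|)^{-M-2}\|e\|_{M+2}$, the claim follows.

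Take $\delta=\mu^{-2}$ and $\beta_k=(-1)^{k-1}\binom Mk$. Estimating the $M$-th finite difference of $F$ at $0$ gives
\[
\Big|e(y,s)-\sum_{k=1}^M\beta_kF(k\delta)\Big|\le C\mu^{-2M}\|e\|_{M+2}.
\]
We replace each $F(k\delta)$ by its Riemann sum over $J=\mu^6$ equally spaced points of $\T$. The integrand is periodic, and its $M$-th derivative in $r$ is at most $C\delta^{-2M-1}\|e\|_M$. The error is therefore at most
\[
CJ^{-M}\delta^{-2M-1}\|e\|_M=C\mu^{2-2M}\|e\|_M .
\]
Finally, let $\nu$ enumerate the pairs $(k,i)$ with $1\le k\le M$ and $1\le i\le J$, and set
\[
\delta_\nu=k\delta,\qquad r_\nu=\frac{2\pi i}{J},\qquad c_\nu(y)=\frac{2\pi}{J}\,\beta_k\,\delta_\nu\,L_{r_\nu}(y)\,c(y,r_\nu).
\]
These satisfy \eqref{decomp}.
\end{proof}

\section{Inverse source problem for curved orbits}\label{sec:curved}
We first build a stack of layers that emits given data up to a very small error. We then iterate this construction. For an integer $\ell\ge3$ and a large integer $\mu$, we use the parameters
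\begin{equation}\label{param}
\begin{gathered}
N=20\ell,\qquad M=1000\ell,\qquad Q=M\mu^6,\\
A=\mu^{-N},\qquad\lambda=\mu^{14},\qquad\tau=\mu^{-2},\qquad\eta=\tau/Q .
\end{gathered}
\end{equation}
How large $\mu$ must be depends only on $\ell$ and on the fixed data. With $r_\nu$ and $\delta_\nu$ from Lemma~\ref{lem:decomp}, we write $\varphi_\nu=\varphi_{r_\nu,\delta_\nu}$ and $L_\nu=L_{r_\nu}$.

\subsection{Construction of oscillating layers}\label{sec:layers}
The layers are the disjoint intervals
\[
I_{\nu,i}=(t_{\nu,i},\,t_{\nu,i}+\eta),\qquad t_{\nu,i}=i\tau+\nu\eta,\qquad0\le\nu<Q,\quad1\le i\le M .
\]
They lie in $(\tau,(M+1)\tau)\subset(\mu^{-2},\mu^{-1})$. Fix $\chi\in C_0^\infty((0,1))$ with $\chi=1$ on $[\frac14,\frac34]$, and $\zeta\in C_0^\infty((\frac13,\frac23))$ with $\int\zeta=1$. Set
\[
\chi_{\nu,i}(t)=\chi\Big(\frac{t-t_{\nu,i}}\eta\Big),\qquad
\zeta_\nu(t)=\sum_{i=1}^M\frac{a_{\nu,i}}{\eta}\,\zeta\Big(\frac{t-t_{\nu,i}}\eta\Big).
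\]
We choose the numbers $a_{\nu,i}$ so that $\int\zeta_\nu\,dt=1$ and $\int\zeta_\nu(t)(t/\tau)^k\,dt=0$ for $1\le k<M$. The matrix of this linear system has entries $\int\zeta(u)(i+(\nu+u)/Q)^k\,du$. It is within $O(1/Q)$ of the Vandermonde matrix with nodes $i+\nu/Q$, whose entries are bounded and whose determinant is nonzero and independent of $\nu$. Hence the $a_{\nu,i}$ exist for large $\mu$, and $|a_{\nu,i}|\le C$. By Taylor's formula,
\begin{equation}\label{taylor}
\Big|\int\zeta_\nu F\,dt-F(0)\Big|\le C\mu^{-2M}\|F\|_{C^M([0,1/\mu])}.
\end{equation}

The functions $1,\sin\vartheta,\dots,\sin^{M-1}\vartheta$ are linearly independent. Thus there is a real trigonometric polynomial $q$ with
\begin{equation}\label{q}
\frac1{2\pi}\int_0^{2\pi}q(\vartheta)\sin^k\vartheta\,d\vartheta=
\begin{cases}1,&k=1,\\0,&0\le k<M,\ k\ne1 .\end{cases}
\end{equation}
This profile will isolate the term that is linear in the attenuation.

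For $b\in\B$, let $c_\nu$ be the coefficients that Lemma~\ref{lem:decomp} assigns to
\begin{equation}\label{e}
e(y,s)=\frac{b(y,s)}{n(y,s)\,w(y,s,0)} .
\end{equation}
We define an attenuation $\alpha$ and a source $Gb$ by
\begin{align}
\alpha(y,t)&:=-A\lambda\,\psi(y)\sum_{\nu,i}\chi_{\nu,i}(t)\,\frac{\cos(\lambda\varphi_\nu(y,t))}{L_\nu(y,t)^2},\label{alpha}\\
Gb(y,t)&:=A^{-1}\sum_\nu\zeta_\nu(t)\,c_\nu(y)\,q(\lambda\varphi_\nu(y,t)).\label{G}
\end{align}
Both are smooth and are supported in $Y\times(\mu^{-2},\mu^{-1})$. Note that $\alpha$ does not depend on $b$.

Call a ray $(y,s)$ \emph{relevant} if $|y|\le R_1+C_0/\mu$. By \eqref{shift}, only relevant rays meet $\supp Gb$. Also by \eqref{shift}, if $\mu$ is large, then $\psi=1$ on a relevant ray for $0\le t\le1/\mu$.

\begin{lemma}\label{lem:nonstat}
Let $(y,s)$ be relevant, and let $F\in C_0^\infty(I_{\nu,i})$ satisfy $|F^{(j)}|\le B\eta^{-j-1}$ for $0\le j\le M$. Then, for every integer $k\ne0$,
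\[
\Big|\int F(t)\,e^{\mathrm ik\lambda\varphi_\nu(x_{y,s}(t))}\,dt\Big|\le CB\mu^{-2M}.
\]
\end{lemma}

\begin{proof}
By \eqref{phase}, the exponential is reproduced by the operator $(\mathrm ik\lambda\omega_\nu)^{-1}L_\nu^2\,\p_t$. Along the ray, $\omega_\nu\ge\mu^{-4}/C$ is constant, and $L_\nu^2$ is a polynomial in $t$ with bounded coefficients. Integrating by parts $M$ times gives the bound $CB(\lambda\mu^{-4}\eta)^{-M}$. Finally, $\lambda\mu^{-4}\eta=\mu^2/M$.
\end{proof}

\subsection{Linearization and resonance}
The next proposition says that $G$ is an approximate right inverse of $D_{\sigma_0+\alpha}$, and that the stack is almost transparent.

\begin{proposition}\label{prop:stack}
For large $\mu$, all $b\in\B$ and all $j\ge0$, we have
\begin{gather}
\|\alpha\|_j\le C\mu^{-N}\lambda^{j+1},\label{est:alpha}\\
\|Gb\|_j+\|D_{\sigma_0+\alpha}Gb\|_j+\|T_\alpha b\|_j\le C\mu^N\big(\|b\|_j+\lambda^j\|b\|_0\big),\label{est:tame}\\
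\|D_{\sigma_0+\alpha}Gb-b\|_0+\|(T_\alpha-1)b\|_0\le C\mu^{N-2M}\|b\|_{M+2}.\label{est:error}
\end{gather}
If $b$ vanishes for $|y|>R'$, then $D_{\sigma_0+\alpha}Gb$ vanishes for $|y|>R'+C_0/\mu$.
\end{proposition}

\begin{proof}
The statement on supports follows from \eqref{shift}.

The layers are disjoint and $\eta^{-1}\le\lambda$, so \eqref{alpha} gives \eqref{est:alpha}. By \eqref{decomp}, we have $\eta^{-1}\|c_\nu\|_j\le C\|b\|_j$. The bound for $Gb$ in \eqref{est:tame} then follows from the Leibniz rule and \eqref{interp2}. Since $N\ge14$, \eqref{est:alpha} shows that the derivatives of $E_\alpha$ of order $j\geq0$ in $(y,s)\in Y\times\T$ are $O(\lambda^j)$. The same then holds for $e^{E_\alpha}$ and $T_\alpha$. The other two bounds in \eqref{est:tame} follow from \eqref{forward}, the Leibniz rule and \eqref{interp2}.

It remains to prove \eqref{est:error}. Both functions there vanish on rays that are not relevant. We therefore fix a relevant ray and regard $\varphi_\nu$ as a function of $t$ along it. Set
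\[
z_\nu:=nA/\omega_\nu,\qquad\hbox{so that}\qquad0<z_\nu\le C\mu^{4-N}.
\]
By \eqref{phase} and \eqref{alpha},
\begin{align*}
E_\alpha(t)&=\sum_{\nu,i}z_\nu\int_0^t\chi_{\nu,i}\,\frac{d}{dt'}\sin(\lambda\varphi_\nu)\,dt'\\
&=\sum_{\nu,i}z_\nu\chi_{\nu,i}(t)\sin(\lambda\varphi_\nu(t))-\sum_{\nu,i}z_\nu\int_0^t\chi_{\nu,i}'\sin(\lambda\varphi_\nu)\,dt' .
\end{align*}
Suppose that $t=\infty$, or that $t$ lies in the middle third of some layer. Then each $\chi'_{\nu,i}$ vanishes near $t$, so its restriction to $(0,t)$ is smooth and compactly supported. Lemma~\ref{lem:nonstat} bounds the last sum by
\[
CMQ\,\mu^{4-N}\mu^{-2M}\le C\mu^{-2M}.
\]
Taking $t=\infty$ gives $|T_\alpha-1|\le C\mu^{-2M}$, which proves the bound for the second term in \eqref{est:error}. For $t\in\supp\zeta_\nu$ we obtain $E_\alpha(t)=z_\nu\sin(\lambda\varphi_\nu(t))+O(\mu^{-2M})$. Since $z_\nu\le C\mu^{-2}$, it follows that
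\begin{equation}\label{expand}
e^{E_\alpha(t)}=\sum_{k=0}^{M-1}\frac{z_\nu^k}{k!}\sin^k(\lambda\varphi_\nu(t))+O(\mu^{-2M}),\qquad t\in\supp\zeta_\nu .
\end{equation}

Let $F_\nu(t)=w(y,s,t)\,c_\nu(y+t\theta(y,s))$. By \eqref{decomp},
\begin{equation}\label{sumF}
\sum_\nu\|F_\nu\|_{C^M([0,1/\mu])}\le C\mu^{-2}\|b\|_M .
\end{equation}
Formulas \eqref{forward} and \eqref{G} give
\[
D_{\sigma_0+\alpha}Gb(y,s)=A^{-1}\sum_\nu\int\zeta_\nu F_\nu\,q(\lambda\varphi_\nu)\,e^{E_\alpha}\,dt .
\]
We insert \eqref{expand} and expand each $q(\vartheta)\sin^k\vartheta$ in its finite Fourier series. There are three kinds of terms.

First, the remainder in \eqref{expand} contributes $O(\mu^{N-2M}\|b\|_M)$, by \eqref{sumF} and $\|\zeta_\nu\|_{L^1}\le C$. Second, the nonzero Fourier modes contribute $O(\mu^{N-2M}\|b\|_M)$, by \eqref{sumF} and Lemma~\ref{lem:nonstat} applied on each layer. Third, by \eqref{q}, the zero mode is present only for $k=1$. It contributes
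\begin{align*}
A^{-1}\sum_\nu z_\nu\int\zeta_\nu F_\nu\,dt
&=\sum_\nu\frac{n}{\omega_\nu}\int\zeta_\nu F_\nu\,dt\\
&=n\,w(y,s,0)\sum_\nu\frac{c_\nu(y)}{\omega_\nu(y,s)}+O(\mu^{2-2M}\|b\|_M),
\end{align*}
where we used \eqref{taylor}, \eqref{sumF} and $\omega_\nu\ge\mu^{-4}/C$. By \eqref{decomp} and \eqref{e}, the right-hand side equals $b(y,s)+O(\mu^{2-2M}\|b\|_{M+2})$. This proves \eqref{est:error}.
\end{proof}

\subsection{Reduction of the residual}
Suppose that the current data are $b+V$, where $b$ is the target and $V$ is the residual. We place a new stack in front of everything constructed so far, with attenuation $\alpha$ and source $-GV$. By \eqref{stack}, the new residual is
\begin{equation}\label{Vnew}
V':=T_\alpha(b+V)-D_{\sigma_0+\alpha}GV-b .
\end{equation}
Let $m_\ell=1000\ell+2$. We call $(V,b)\in\B^2$ \emph{$(\ell,\mu)$-admissible} if
\[
\|V\|_0\le\mu^{-40\ell},\qquad\|b\|_0\le1,\qquad\|V\|_{m_\ell}+\|b\|_{m_\ell}\le\mu^{m_\ell}.
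\]
We also write $Z_j(V,b;\mu)=\mu^{-j}(\|V\|_j+\|b\|_j)$.

\begin{lemma}\label{lem:step}
For each $\ell\ge3$ there is $\mu^*(\ell)$ with the following property. Let $\mu\ge\mu^*(\ell)$, let $(V,b)$ be $(\ell,\mu)$-admissible, and put $\mu'=\mu^{15}$. Then
\begin{gather}
\|\alpha\|_\ell+\|GV\|_\ell\le\mu^{-1},\qquad\|V'\|_0\le(\mu')^{-40(\ell+1)},\label{step1}\\
Z_j(V',b;\mu')\le C_{\ell,j}\,\mu^{-1}\big(1+Z_j(V,b;\mu)\big)\qquad\hbox{for all }j\ge m_\ell .\label{step2}
\end{gather}
If $V'\in\B$, then $(V',b)$ is $(\ell,\mu')$-admissible.
\end{lemma}

\begin{proof}
Write $m=m_\ell=M+2$. Since $2N\le m$, \eqref{interp} gives
\[
\|V\|_\ell\le C\mu^{-2N(1-\ell/m)}\mu^\ell\le C\mu^{-2N+2\ell}.
\]
Hence, by \eqref{est:alpha} and \eqref{est:tame},
\[
\|\alpha\|_\ell+\|GV\|_\ell\le C\mu^{14\ell+14-N}\le C\mu^{-4}.
\]
Next, $V'=(T_\alpha-1)(b+V)+(V-D_{\sigma_0+\alpha}GV)$, so \eqref{est:error} yields
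\[
\|V'\|_0\le C\mu^{N-2M+m}=C\mu^{2-980\ell}.
\]
Since $980\ell-2>600(\ell+1)$, both inequalities in \eqref{step1} hold for large $\mu$.

For $j\ge m$, \eqref{est:tame} gives
\[
\|V'\|_j+\|b\|_j\le C\mu^N\big(\|V\|_j+\|b\|_j+\mu^{14j}\big)\le C\mu^{N+14j}\big(1+Z_j(V,b;\mu)\big).
\]
Dividing by $\mu^{15j}$ and using $j>N$ proves \eqref{step2}. The last assertion follows from \eqref{step1} and from \eqref{step2} with $j=m$, once $\mu\ge2C_{\ell,m}$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:screen}]
Let $\ell_1=\max(\ell_0,3)$. Choose an integer $\mu_1\ge\max(\mu^*(\ell_1),2)$ so large that
\[
2/\mu_1<\varepsilon,\qquad R_0+2C_0/\mu_1\le R_1,\qquad Y\times[0,1/\mu_1]\subset W,\qquad K\subset\{t>1/\mu_1\}.
\]
Set $\mu_{k+1}=\mu_k^{15}$, so that $\sum_k1/\mu_k\le2/\mu_1$. We will choose levels $\ell_1\le\ell_2\le\cdots$ with $\mu_k\ge\mu^*(\ell_k)$. Let $\alpha_k$ and $G_k$ be given by \eqref{alpha} and \eqref{G} with $(\ell,\mu)=(\ell_k,\mu_k)$, and put
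\[
\sigma^{(k)}=\sigma_0+\alpha_1+\dots+\alpha_{k-1}.
\]
The $k$-th stack lies in $\{\mu_k^{-2}<t<\mu_k^{-1}\}$. It is thus in front of $K$ and of all earlier stacks, so \eqref{stack} applies at every step.

At step $k$, finitely many indices $i$ are \emph{active}. Each has a constant $\varepsilon_i>0$, a source $f_{i,k}$, and a residual
\[
V_{i,k}=D_{\sigma^{(k)}}f_{i,k}-\varepsilon_ib_i .
\]
We require that $(V_{i,k},\varepsilon_ib_i)$ be $(\ell_k,\mu_k)$-admissible. To activate $i$ at a step $k=k(i)$, we set $f_{i,k}=\varepsilon_if_i$. Since $D_{\sigma^{(k)}}f_i-b_i$ is smooth and vanishes for $|y|>R_0$, the requirement holds when $\varepsilon_i$ is small enough. We activate $i=1$ at step $1$.

For each active $i$ we put
\[
f_{i,k+1}=f_{i,k}-G_kV_{i,k}.
\]
Then $V_{i,k+1}$ is given by \eqref{Vnew}, with target $\varepsilon_ib_i$. By Proposition~\ref{prop:stack} and induction, it vanishes for $|y|>R_0+C_0\sum_{k'\le k}1/\mu_{k'}$, so it belongs to $\B$. By Lemma~\ref{lem:step}, the new pair is $(\ell_k,\mu_{k+1})$-admissible. The construction can therefore always continue at the same level.

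We claim that the level can be raised after finitely many steps. Suppose that it stays equal to $\ell$, with the same active indices. By \eqref{step2} with $j=m_{\ell+1}$,
\[
Z_j(V_{i,k},\varepsilon_ib_i;\mu_k)\to0\qquad\hbox{as }k\to\infty
\]
for each active $i$. By \eqref{step1}, we also have $\|V_{i,k}\|_0\le\mu_k^{-40(\ell+1)}$ after one step. So for some later $k$ we have $\mu_k\ge\mu^*(\ell+1)$, and all active pairs are $(\ell+1,\mu_k)$-admissible. At that step we set $\ell_k=\ell+1$ and activate the next index. In this way $\ell_k\to\infty$, and every index becomes active.

By \eqref{step1}, $\|\alpha_k\|_{\ell_k}+\|G_kV_{i,k}\|_{\ell_k}\le1/\mu_k$. Hence the series
\[
\alpha:=\sum_{k\ge1}\alpha_k,\qquad g_i:=-\varepsilon_i^{-1}\sum_{k\ge k(i)}G_kV_{i,k}
\]
converge in $C^\infty(\R^3)$. Their sums are supported in $Y\times[0,1/\mu_1]\subset W$, and $\|\alpha\|_{\ell_0}\le2/\mu_1<\varepsilon$. We have $\sigma^{(k)}\to\sigma_0+\alpha$ and $f_{i,k}\to\varepsilon_i(f_i+g_i)$ uniformly, and $\|V_{i,k}\|_0\to0$. Passing to the limit in \eqref{def:D} gives $D_{\sigma_0+\alpha}(f_i+g_i)=b_i$.
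\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Take $r_1\ne r_2$ in $\T$. The affine function
\[
x\mapsto\Delta_{r_1}(x,x_0)+\Delta_{r_2}(x,x_0)
\]
vanishes at $x_0$. By Definition~\ref{def:convex}, it has no zeros on $\gamma$. Its zero set is therefore a plane $\Pi$ through $x_0$ that misses $\gamma$. Since convexity is an open condition, a small disc $Y\subset\Pi\cap U$ centered at $x_0$ is a screen.

Let $K\subset U\setminus\Pi$ be a closed ball on the side of $\Pi$ opposite to $\gamma$, so close to $x_0$ that it lies behind $Y$. Apply Theorem~\ref{thm:screen} with $W=U\setminus K$, all $b_i=0$, and linearly independent $f_i$ supported in $K$. The functions $f_i+g_i\in C_0^\infty(U)$ lie in the kernel of $D_{\sigma_0+\alpha}$. They are linearly independent, because they agree with the $f_i$ on $K$.
\end{proof}

\section{Inverse source problem for straight orbits}\label{sec:straight}
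We use two known facts about a closed disc $\Omega\subset\R^2=\mathbb C$ and a real-valued $\sigma\in C^\infty(\Omega)$. Both are contained in \cite{SU}; see also \cite{ABK,Natterer,Novikov}.
\begin{enumerate}
\item[(F1)] There is $h\in C^\infty(\Omega\times\mathbb S^1)$ with $v\cdot\nabla h(z,v)=\sigma(z)$ whose negative Fourier coefficients in $v$ vanish. Thus $h(z,\cdot)$ extends continuously to $\{|v|\le1\}$, and holomorphically to $\{|v|<1\}$.
\item[(F2)] If $f\in C^\infty(\Omega)$ and the integral of $f$ with attenuation $\sigma$ vanishes along every oriented chord of $\Omega$, then $f=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:straight}]
It suffices to treat one half-plane bounded by $\Lambda$ at a time. We identify it with $\{\operatorname{Im}z>0\}$, and $\gamma$ with an interval of $\R$. Then $f$ becomes a smooth function with compact support in $\{\operatorname{Im}z>s_*\}$ for some $s_*>0$. Choose a disc $\Omega$ containing this support, and let $h$ be as in (F1).

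For an oriented line $l$ with direction $v$, put $J(l)=\int_lf\,e^{-h(\cdot,v)}$, with respect to arc length. On $l\cap\Omega$, the function $h(\cdot,v)$ is a primitive of $\sigma$. Hence $J(l)$ is a nonzero multiple of the attenuated integral of $f$ along $l$. For $s\in\R$ and $0<\vartheta<\pi$, let $l_{s,\vartheta}$ be the line through $s$ with direction $e^{\mathrm i\vartheta}$. The hypothesis says that $J(l_{s,\vartheta})=0$ for $s\in\gamma$.

For $0\le\operatorname{Im}s<s_*$ and $z\in\supp f$, define
\[
v(z,s)=\frac{\sqrt{z-s}}{\sqrt{\bar z-s}}
\]
with principal square roots. Then $0<|v|\le1$, and $|v|<1$ when $\operatorname{Im}s>0$. For $k\in\mathbb Z$, the function
\[
m_k(s)=\int f(z)\,e^{-h(z,v(z,s))}\,\frac{v(z,s)^k}{\sqrt{z-s}\,\sqrt{\bar z-s}}\,dA(z)
\]
is therefore holomorphic in $\{0<\operatorname{Im}s<s_*\}$ and continuous up to $\R$. Here $dA$ is the area element. For real $s$, polar coordinates centered at $s$ give
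\[
m_k(s)=\int_0^\pi e^{\mathrm ik\vartheta}J(l_{s,\vartheta})\,d\vartheta .
\]
Thus $m_k$ vanishes on $\gamma$. By the reflection principle, it vanishes identically. It follows that $J(l)=0$ for every line $l$ whose direction lies in the open upper half circle.

Next, for $k\ge0$ consider
\[
n_k(v)=\int f(z)\,e^{-h(z,v)}\,(z-v^2\bar z)^k\,dA(z),\qquad|v|\le1 .
\]
This function is continuous, and it is holomorphic for $|v|<1$. If $|v|=1$, then $z-v^2\bar z=2\mathrm iv\rho$ on the line $\mathrm i\rho v+\R v$. Consequently,
\[
n_k(v)=(2\mathrm iv)^k\int_\R\rho^k\,J(\mathrm i\rho v+\R v)\,d\rho,\qquad|v|=1 .
\]
So $n_k$ vanishes on the upper half circle, and hence identically. For each $v\in\mathbb S^1$, all moments of the compactly supported function $\rho\mapsto J(\mathrm i\rho v+\R v)$ are then zero. Therefore $J(l)=0$ for all oriented lines $l$, and (F2) gives $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
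If $\gamma$ is an oval, $x$ is outside its plane and $s\neq r$, then $\Delta_r(\gamma(s),x)$ is, up to a fixed sign, the product of three factors. They are $|\dot\gamma(r)|$, the distance from $x$ to the plane, and the distance from $\gamma(s)$ to the tangent line at $\gamma(r)$. The last factor is comparable to $\sin^2\frac{s-r}2$, so $\gamma$ is convex from $x$. Since $B$ contains such a point, (1) follows from Theorem~\ref{thm:kernel}.

For (2), if $c$ is straight, then Theorem~\ref{thm:straight} applies to each subarc. Otherwise $c$ has nonzero curvature at some point $c(s_0)$. Choose $x_0\in B$ outside the osculating plane at that point, and take $x_0$ as the origin. Near $s_0$, write $c=\varrho\,\tilde c$, where $\varrho>0$ and $\tilde c$ lies in a plane that does not contain $0$. Then
\begin{equation}\label{rescale}
\det\big(c(s),c(r),\dot c(r)\big)=\varrho(s)\varrho(r)^2\det\big(\tilde c(s),\tilde c(r),\dot{\tilde c}(r)\big).
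\end{equation}
Differentiating twice in $s$ at $s=r=s_0$ shows that $\tilde c$ has nonzero curvature at $s_0$.

A short closed subarc of $\tilde c$ around $s_0$ is part of an oval. To see this, parametrize it by the tangent angle $\vartheta$, which ranges over an interval of length less than $\pi$. Extend the radius of curvature to a smooth positive function on $\T$. Adding nonnegative bumps supported outside the interval, we can make its integral against $e^{\mathrm i\vartheta}$ vanish. The resulting curve is an oval.

Now extend $\varrho$ from the subarc to a smooth positive function on this oval. We obtain a closed orbit $\gamma$ that contains a subarc of $c$. Since $\Delta_r(\gamma(s),0)=-\det(\gamma(s),\gamma(r),\dot\gamma(r))$, formula \eqref{rescale} and the first part of the proof show that $\gamma$ is convex from $x_0$. Theorem~\ref{thm:kernel} gives a smooth $\sigma$ and a nonzero $f\in C_0^\infty(B)$ whose data vanish on $\gamma$, and in particular on that subarc.
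\end{proof}

\end{document}
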